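# Directed Cycles and Orthogonal Colourings of Optimal Path Partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berge conjectured that every $k$-optimal path partition of a digraph is orthogonal to a family of $k$ stable sets. Aharoni, Hartman and Hoffman made a dual conjecture for optimal families of $m$ disjoint paths. We prove both statements, for all $k$ and $m$, under a condition on the way directed cycles pass from one long path to another. The condition holds in particular when the long paths can be divided into two classes, such that every arc that joins two long paths and lies on a cycle goes from the first class to the second. Arcs with an end outside the long paths are then entirely unrestricted. The colouring is read off from a potential in a flow network, and the potential is found by means of Brouwer's fixed point theorem. The conjectures in their full generality are not settled here.

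*Mathematics Subject Classification:* 05C20, 05C38, 05C15.

## §0. Introduction.

The theorems of Greene and Kleitman [GK] and of Greene [Gr], on unions of antichains and of chains in a finite poset, have conjectural extensions to all digraphs, with paths in the role of chains and stable sets in that of antichains. A partition $\mathcal P$ of the vertex set of a digraph into paths is called *$k$-optimal* if it minimises $\sum_{P\in\mathcal P}\min(|P|,k)$. Berge [Be] conjectured that for every such partition there are $k$ disjoint stable sets, of which each path $P$ meets $\min(|P|,k)$. Dually, let $\mathcal Q$ be a family of $m$ disjoint paths covering as many vertices as possible. Aharoni, Hartman and Hoffman [AHH] conjectured that the vertex set can be partitioned into stable sets $I$, each of which meets $\min(|I|,m)$ paths of $\mathcal Q$. In either case the stable sets are said to form an *orthogonal colouring*.

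Both conjectures hold for acyclic digraphs ([Ca], [AHH]), and for locally in- or out-semicomplete digraphs [SLNL]. Berge's conjecture is also known for $k=1$ (Gallai and Milgram), for $k=2$ [BH1], and for $k\ge\lambda-3$, where $\lambda$ is the number of vertices of a longest path [He]. It is known when all paths of $\mathcal P$ have at least $k$ vertices, and under a restriction on the intersections of cycles [Sr]; see [Ha] for a survey. Recently Lei, Shi and Yang [LSY] proved Linial's conjectures, which are the inequalities that orthogonality would imply. They also proved the second conjecture when $m$ is at least a third of the number of vertices. Their proof of the inequalities passes to an acyclic subdigraph obtained by depth-first search, which need not contain the given paths.

In this paper the given paths are kept, and no restriction is placed on $k$, $m$ or $\lambda$. Call a path *long* if it belongs to $\mathcal P$ and has more than $k$ vertices, or if it belongs to $\mathcal Q$. We divide the long paths into *senders* and *receivers*. Our main result (theorem 4.3) gives an orthogonal colouring provided that every directed cycle has at least as many arcs of a favourable kind as of an unfavourable kind. Only arcs between distinct long paths can be unfavourable, and an arc from a sender to a receiver is always favourable. So both conjectures hold whenever the arcs between long paths that lie on cycles all go from senders to receivers. For two long paths, they hold unless two specific kinds of cycles are both present. For an arbitrary digraph we obtain sets with all the required properties, except that they may contain both ends of certain arcs between long paths.

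This falls short of a proof of either conjecture. Berge's conjecture remains open for $k=3$, and the other one for $m=2$. Nor does our theorem contain the cases $k\le2$ and $k\ge\lambda-3$ cited above.

The flow network we use is the customary one, which goes back to Frank [Fr] for posets and was used for digraphs in [BH2] and [LSY]. In the presence of cycles there need not be a potential that respects all arcs. Our approach is to impose the constraints of only some arcs, and to attend to any other arc only when its two ends actually receive the same colour. A fixed point argument shows that if such conflicts were unavoidable, then a set of them would occur for a single real potential, and would close up to an augmenting circuit. The values of that potential then show that the augmentation creates no cycle. The use of a maximal acyclic set of arcs on the remaining vertices comes from the usual proof of the Gallai–Roy theorem. The passage from lattice points to a continuous vector field is of the kind used for discrete fixed point theorems [IMT].

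In §1 we describe the network, and in §2 the potentials and the sets of vertices they determine. The fixed point argument occupies §3. The main theorem is proved in §4, and its special cases are derived in §5.

Throughout, $D$ is a finite digraph without loops or parallel arcs; cycles of length $2$ are allowed. Paths and cycles are directed and do not repeat vertices, and $|P|$ is the number of vertices of a path $P$. A set of vertices is *stable* if no arc has both ends in it. A *pack* is a set $\mathcal Q$ of disjoint non-empty paths. We write $|\mathcal Q|$ for its number of paths, and $\|\mathcal Q\|$ for the number of vertices it covers.

## §1. Packs and circuits.

We treat the two conjectures simultaneously, so we suppose that we are in one of the following situations.

- **(B)** A $k$-optimal path partition $\mathcal P$ is given, and $\mathcal Q$ is the set of its paths with more than $k$ vertices. The other paths of $\mathcal P$ are called short.
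- **(A)** A non-empty pack $\mathcal Q$ is given, such that no pack with the same number of paths covers more vertices. Each uncovered vertex is considered as a short path.

In both situations the paths of $\mathcal Q$ are called *long*, and so are their vertices and their arcs. All other vertices are *short*. An arc that is not long, but has both ends on the same long path, is a *chord*. An arc with its ends on two distinct long paths is a *crossing arc*.

In situation (B), the pack $\mathcal Q$ maximises $\|\mathcal Q'\|-k|\mathcal Q'|$ among all packs $\mathcal Q'$. Indeed, if $D$ has $n$ vertices, then completing $\mathcal Q'$ by one-vertex paths gives a partition with $\sum_P\min(|P|,k)\le n-\|\mathcal Q'\|+k|\mathcal Q'|$, while for $\mathcal P$ this sum equals $n-\|\mathcal Q\|+k|\mathcal Q|$.

We fix a set $A$ of arcs between short vertices, which contains all arcs of the short paths, contains no cycle, and is maximal with these properties. If $uv$ is an arc between short vertices that is not in $A$, then $A$ contains a path from $v$ to $u$.

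It may happen in situation (B) that $\mathcal Q$ is empty. Then no path of $D$ has more than $k$ vertices. Colouring each vertex by the maximal number of vertices of a path in $A$ that ends there gives an orthogonal colouring. We shall therefore assume that $\mathcal Q$ is non-empty.

Our network has *nodes* $o$ and $t$, and two nodes $v^-,v^+$ for every vertex $v$. It has the following *links*, each with an integer *gain*:

1. $o\to v^-$ and $v^+\to t$ for every vertex $v$, with gain $0$;
2. $v^-\to v^+$ with gain $1$ if $v$ is short, and $v^+\to v^-$ with gain $-1$ if $v$ is long;
3. $u^+\to v^-$ for every arc $uv$, with gain $0$;
4. $q_0^-\to o$, $\;q_{i+1}^-\to q_i^+$ for $0\le i<r$, and $t\to q_r^+$, for every long path $q_0\cdots q_r$, all with gain $0$;
5. in situation (B) only, $t\to o$ with gain $-k$ and $o\to t$ with gain $k$.

The link in item 3 is called the link of the arc $uv$. A directed cycle of the network is called a *circuit*, to distinguish it from the cycles of $D$. Its gain is the sum of the gains of its links.

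**1.1. Lemma.** *Let $\Gamma$ be a circuit of positive gain. Then $D$ has a cycle, each arc of which is long or has its link in $\Gamma$.*

*Proof.* Consider circulations on the edges $o\to v^-$, $\,v^-\to v^+$, $\,v^+\to t$ for all vertices $v$, the edges $u^+\to v^-$ for all arcs $uv$, and the edge $t\to o$. The pack $\mathcal Q$ defines such a circulation $f$: one unit goes from $o$ to $t$ along each long path, and $|\mathcal Q|$ units return along $t\to o$. Every link is either one of these edges, or the reverse of an edge on which $f$ is positive. Moreover $v^-\to v^+$ is a link only if $f$ vanishes on that edge.

Sending one further unit around $\Gamma$ therefore gives a non-negative integral circulation $f'$, which is at most $1$ on every edge $v^-\to v^+$. The vertices and arcs of $D$ that carry flow in $f'$ form a disjoint union of paths and cycles, and the number of paths is $f'(t\to o)$. Each of these arcs is long or has its link in $\Gamma$.

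Suppose that no cycle occurs, so that we have obtained a pack $\mathcal Q'$. In situation (B), the value of $\|\mathcal Q'\|-k|\mathcal Q'|$ exceeds the corresponding value for $\mathcal Q$ by the gain of $\Gamma$. In situation (A) one has $|\mathcal Q'|=|\mathcal Q|$, and $\|\mathcal Q'\|$ exceeds $\|\mathcal Q\|$ by the gain of $\Gamma$. Both are impossible. ∎

Circuits of positive gain do occur, as the following example shows. Take paths $Y=y_0y_1y_2y_3y_4$ and $Z=z_0z_1z_2z_3z_4$, and three further vertices $r,s,v$. Add the arcs of the paths $y_1ry_3$ and $z_1sz_3$, and those of the cycle $y_2vz_2$. One path covers at most $7$ of the $13$ vertices, and two paths cover at most $10$. Hence the partition into $Y$, $Z$ and three one-vertex paths is $3$-optimal. Nevertheless there is a circuit of gain $3$. It replaces $Y$ and $Z$ by the paths $y_0y_1ry_3y_4$ and $z_0z_1sz_3z_4$, together with the cycle $y_2vz_2$.

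## §2. Potentials and their sections.

We now declare each long path to be either a *sender* or a *receiver*; we call this a choice of *sides*. An arc is called *firm* if it belongs to $A$, or if it goes

- from a receiver to a short vertex,
- from a short vertex to a sender, or
- from a receiver to a sender.

An arc is called *loose* if it is neither a long arc nor a chord, and has its tail on a sender or its head on a receiver. Every arc is thus of exactly one of five kinds: long, a chord, firm, loose, or an arc between short vertices that is not in $A$.

All links are called firm, except the links of those arcs that are neither long nor firm. A *potential* is a real function $\xi$ on the nodes such that $\xi(o)=0$, and such that $\xi(b)-\xi(a)$ is at least the gain of $a\to b$ for every firm link $a\to b$. We denote the set of potentials by $X$. For any potential one has

$$\xi(v^+)\ge\xi(v^-)+1\ \ (v\text{ short}),\qquad \xi(v^+)\le\xi(v^-)+1\ \ (v\text{ long}),\qquad \xi(u^+)\le\xi(v^-)\ \ (uv\text{ firm}).\tag{1}$$

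Along a long path $q_0\cdots q_r$ one has

$$\xi(q_0^-)=0,\qquad \xi(q_i^+)=\xi(q_{i+1}^-),\qquad \xi(q_r^+)=\xi(t).\tag{2}$$

In situation (B) moreover $\xi(t)=k$. Note that a potential may well decrease along parts of a long path.

For $0\le\theta<1$ we write $\lfloor\xi+\theta\rfloor$ for the function $a\mapsto\lfloor\xi(a)+\theta\rfloor$.

**2.1. Proposition.** *The set $X$ is a non-empty convex polytope, and $\lfloor\xi+\theta\rfloor\in X$ for all $\xi\in X$ and $0\le\theta<1$.*

*Proof.* The long and the firm arcs together contain no cycle. Indeed, they can pass between the three classes formed by the receivers, the short vertices and the senders only in that order, and within each class they contain no cycle. By lemma 1.1, no circuit of firm links has positive gain. We may therefore assign to each node the maximal gain of a walk of firm links ending there. Subtracting the value at $o$ gives a potential.

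By (1) and (2), $\xi(t)$ is at most the number of vertices of any long path. The links of item 1, together with (1) and (2), show that all values of $\xi$ lie in $[0,\xi(t)]$. So $X$ is bounded. The last statement holds because all gains are integers. ∎

**2.2. Definition.** Let $\xi\in X$ and $0<\rho\le\xi(t)$. The *section* $S(\xi,\rho)$ consists of

- all short vertices $v$ with $\rho\le\xi(v^+)<\rho+1$;
- on each sender, the first vertex $q$ with $\xi(q^+)\ge\rho$;
- on each receiver, the last vertex $q$ with $\xi(q^-)<\rho$.

By (2) these vertices exist, so a section meets every long path exactly once.

**2.3. Lemma.** *Let $S=S(\xi,\rho)$ be a section.*

*(a) Every $v\in S$ satisfies $\xi(v^-)<\rho\le\xi(v^+)<\rho+1$.*

*(b) If $p$ precedes $q\in S$ on a sender, then $\xi(p^-)<\rho$ and $\xi(p^+)<\rho$. If $p$ follows $q\in S$ on a receiver, then $\xi(p^-)\ge\rho$ and $\xi(p^+)\ge\rho$.*

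*(c) Every arc with both ends in $S$ is loose.*

*(d) If $x=\lfloor\xi+\theta\rfloor$ with $0\le\theta<1$, and $c$ is an integer with $1\le c\le x(t)$, then $S(x,c)=S(\xi,c-\theta)$.*

*Proof.* Parts (a) and (b) follow from the definition, (1) and (2).

For (c), let $uv$ be an arc with both ends in $S$. It is not a long arc or a chord, since $S$ meets each long path only once. It is not firm, since $\xi(u^+)\ge\rho>\xi(v^-)$. Suppose it joins two short vertices and is not in $A$. Then $A$ contains a path from $v$ to $u$, and (1) gives $\xi(u^+)\ge\xi(v^+)+1$, contrary to (a).

Part (d) holds because $x(a)\ge c$ is equivalent to $\xi(a)\ge c-\theta$, for every node $a$ and every integer $c$. ∎

**2.4. Proposition.** *Suppose that $x$ is an integral potential whose sections $S(x,1),\dots,S(x,x(t))$ are all stable. Then there is an orthogonal colouring.*

*Proof.* By lemma 2.3(a), one has $x(v^+)=c$ for all $v\in S(x,c)$, so these sections are disjoint. Each of them meets every long path. Each short vertex $v$ lies in one of them, because $1\le x(v^+)\le x(t)$. The vertices of a short path lie in distinct sections, since its arcs belong to $A$.

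In situation (B) we have $x(t)=k$, so the sections form an orthogonal colouring. In situation (A) we add the long vertices that lie in none of the sections, each as a class by itself. ∎

## §3. Simultaneous conflicts.

Say that a loose arc is a *conflict* for $\xi\in X$ if both its ends lie in some section of $\xi$. If no orthogonal colouring exists, then every integral potential has a conflict. These conflicts may be quite unrelated for different potentials. The next result finds a single real potential whose conflicts complete a circuit of positive gain.

**3.1. Proposition.** *Suppose that no orthogonal colouring exists. Then there are a potential $\xi$ and a circuit of positive gain, each link of which is either firm or the link of a conflict for $\xi$.*

*Proof.* We view functions on the nodes as vectors in a Euclidean space with orthonormal basis $(\delta_a)$. To a link $l\colon a\to b$ we associate the vector $d_l=\delta_b-\delta_a$.

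Let $x$ be one of the finitely many integral potentials. By proposition 2.4 and lemma 2.3(c), we can choose an integer $c_x$ with $1\le c_x\le x(t)$, and a loose arc with both ends in $S(x,c_x)$. Let $l(x)$ be the link of that arc. For $\xi\in X$ put

$$g(\xi)=\int_0^1 d_{\,l(\lfloor\xi+\theta\rfloor)}\,d\theta ,$$

which is defined by proposition 2.1. The set of $\theta$ for which $\lfloor\xi+\theta\rfloor\ne\lfloor\xi'+\theta\rfloor$ has measure at most $\sum_a|\xi(a)-\xi'(a)|$. Hence $g$ is continuous.

We now use the standard argument for variational inequalities [HS]. Let $\pi$ be the nearest point projection onto $X$. By Brouwer's theorem, the map $\xi\mapsto\pi(\xi+g(\xi))$ has a fixed point $\xi\in X$. For this point one has $\langle g(\xi),\eta-\xi\rangle\le0$ for all $\eta\in X$. In other words, $\xi$ maximises the linear function $\langle g(\xi),\cdot\rangle$ on $X$.

Let $F$ be the non-empty set of links that occur as $l(\lfloor\xi+\theta\rfloor)$ for a set of $\theta$ of positive measure. Then $g(\xi)=\sum_{l\in F}\lambda_ld_l$ with all $\lambda_l>0$. By lemma 2.3(d), every link in $F$ is the link of a conflict for $\xi$.

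Let $E$ be the set of firm links whose defining inequality is an equality at $\xi$. By linear programming duality, there are $\mu_l\ge0$ for $l\in E$, and a real number $\nu$, such that

$$\sum_{l\in F}\lambda_ld_l+\sum_{l\in E}\mu_ld_l=\nu\,\delta_o .$$

The coordinates of each $d_l$ sum to $0$, whence $\nu=0$. So the $\lambda_l$ and $\mu_l$ form a non-negative circulation. Consequently there is a circuit $\Gamma$ contained in $E\cup F$ that has at least one link in $F$.

The gain of $\Gamma$ is unchanged if we subtract $\xi(b)-\xi(a)$ from the gain of each of its links $a\to b$. After this, a link in $E$ contributes $0$. A link $u^+\to v^-$ in $F$ contributes $\xi(u^+)-\xi(v^-)$, which is positive by lemma 2.3(a). ∎

## §4. Orthogonal colourings.

By lemma 1.1, the circuit just found gives rise to a cycle of $D$. We shall see that the potential $\xi$ restricts the form of that cycle. We say that a cycle $C$ *touches* a long path at a vertex $q$ of that path if $q$ lies on $C$, and neither of the two arcs of $C$ at $q$ is long.

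**4.1. Definition.** Let $C$ be a cycle that contains no chord. An arc of $C$ is *favourable* if it joins two short vertices, or goes from a sender to a receiver. It is *unfavourable* if it is a crossing arc, and one of the following holds:

(i) it goes from a receiver to a sender;

(ii) it joins two receivers, and $C$ touches a long path at its tail;

(iii) it joins two senders, and $C$ touches a long path at its head.

**4.2. Lemma.** *Let $\xi$ be a potential, and let $C$ be a cycle each arc of which is long, firm, or a conflict for $\xi$. Then $C$ has more unfavourable than favourable arcs.*

*Proof.* For each conflict $e$ on $C$, fix $\rho_e$ such that $S(\xi,\rho_e)$ contains both ends of $e$. The cycle $C$ contains no chord, and all its arcs between short vertices belong to $A$. So it has a long vertex, and also an arc that is not long.

We can therefore divide $C$ into *stretches* and *passages*. A stretch is a maximal subpath of $C$ that is also a subpath of a long path; it may be a single vertex. A passage leads from the last vertex of a stretch to the first vertex of the next one, through $j\ge0$ short vertices.

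Let $T$ be a stretch, with first vertex $w$ and last vertex $z$. If $T$ lies on a receiver, then the arc $e$ of $C$ entering $w$ is loose, hence a conflict, and we put $\rho(T)=\rho_e$ and $\tau(T)=\rho_e+1$. If $T$ lies on a sender, then the arc $e$ of $C$ leaving $z$ is a conflict, and we put $\rho(T)=\tau(T)=\rho_e$. In both cases lemma 2.3(a),(b) gives

$$\xi(w^-)<\rho(T)\le\xi(z^+).\tag{3}$$

Consider the passage from $T$ to the next stretch $T'$, which has first vertex $w'$ and last vertex $z'$; possibly $T'=T$. Let $\sigma$ be the number of favourable arcs of this passage, minus its number of unfavourable arcs. We claim that

$$\tau(T')-\tau(T)\ge\sigma,\tag{4}$$

with strict inequality unless the passage is a single arc from a sender to a receiver.

Suppose first that the passage runs through short vertices $v_1,\dots,v_j$ with $j\ge1$, so that $\sigma=j-1$. We bound $\xi(v_1^+)$ from below and $\xi(v_j^+)$ from above.

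- If $T$ lies on a receiver, then $zv_1$ is firm, and $\xi(v_1^+)\ge\xi(z^+)+1\ge\tau(T)$. If $T$ lies on a sender, then $v_1\in S(\xi,\rho(T))$, and again $\xi(v_1^+)\ge\tau(T)$.
- If $T'$ lies on a sender, then $v_jw'$ is firm, and $\xi(v_j^+)\le\xi(w'^-)<\tau(T')$. If $T'$ lies on a receiver, then $v_j\in S(\xi,\rho(T'))$, and again $\xi(v_j^+)<\tau(T')$.

Since $\xi(v_j^+)\ge\xi(v_1^+)+j-1$ by (1), we get $\tau(T')-\tau(T)>j-1$.

Otherwise the passage is a single crossing arc $zw'$, and there are four cases.

- *From a sender to a receiver.* The same conflict defines $\rho(T)$ and $\rho(T')$, so $\tau(T')-\tau(T)=1=\sigma$.
- *From a receiver to a sender.* The arc is firm, so by (3) one has $\rho(T)\le\xi(z^+)\le\xi(w'^-)<\rho(T')$. Hence $\tau(T')-\tau(T)>-1=\sigma$.
- *Between two receivers.* Here $z\in S(\xi,\rho(T'))$. If $z=w$, then $\sigma=-1$, and $\rho(T)\le\xi(z^+)<\rho(T')+1$. If $z\ne w$, then $\sigma=0$, and lemma 2.3(b) gives $\rho(T)\le\xi(z^-)<\rho(T')$.
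- *Between two senders.* Here $w'\in S(\xi,\rho(T))$. If $w'=z'$, then $\sigma=-1$, and $\rho(T)\le\xi(w'^+)<\rho(T')+1$. If $w'\ne z'$, then $\sigma=0$, and lemma 2.3(b) gives $\rho(T)\le\xi(w'^+)<\rho(T')$.

In the last two cases $\tau(T')-\tau(T)=\rho(T')-\rho(T)$, so the claim is proved.

The passages of $C$ cannot all lead from a sender to a receiver, so at least one of the inequalities (4) is strict. Their left hand sides sum to $0$. Therefore the sum of the numbers $\sigma$ is negative. Long arcs are neither favourable nor unfavourable, and the lemma follows. ∎

**4.3. Theorem.** *Let $\mathcal P$ be a $k$-optimal path partition of $D$, or let $\mathcal Q$ be a pack covering as many vertices as any pack with the same number of paths. Suppose that the long paths can be divided into senders and receivers in such a way that no cycle without chords has more unfavourable than favourable arcs. Then $\mathcal P$, respectively $\mathcal Q$, has an orthogonal colouring.*

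As in §1, a chord is an arc between two vertices of one long path that does not belong to that path. The hypothesis concerns the cycles that use no such arc.

*Proof.* Suppose that there is no orthogonal colouring, and take $\xi$ and a circuit as in proposition 3.1. By lemma 1.1, there is a cycle of $D$ each arc of which is long, firm, or a conflict for $\xi$. It uses no chord, and by lemma 4.2 it has more unfavourable than favourable arcs. This contradicts the hypothesis. ∎

**Remark.** The potential $\xi$ of proposition 3.1 is used only to reach this contradiction. The colouring comes from some integral potential without conflicts, and the proof gives no efficient way to find it.

## §5. Special cases.

The statements of this section apply to both conjectures. In the first one, nothing is required of the arcs that have a short end. So the digraph may be strongly connected, and its cycles may pass through any number of long paths.

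**5.1. Corollary.** *Suppose that no long path contains both the tail of a crossing arc that lies on a cycle, and the head of a crossing arc that lies on a cycle. Then there is an orthogonal colouring.*

*Proof.* Take as senders the long paths that contain the tail of such an arc. Every crossing arc on a cycle then goes from a sender to a receiver, so no cycle has an unfavourable arc. ∎

This includes the case of acyclic digraphs. It also gives a statement that is valid without any hypothesis on $D$.

**5.2. Corollary.** *For any choice of sides, there is a family of sets with all the properties of an orthogonal colouring, except that a set may contain both ends of certain arcs. Each such arc is a crossing arc that lies on a cycle and does not go from a sender to a receiver.*

*Proof.* Delete all arcs of this kind. The given partition or pack remains optimal in the resulting digraph, and theorem 4.3 applies to it. ∎

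Crossing arcs may run in both directions, provided one configuration is avoided. We call a short vertex $v$ a *bridge* of a cycle $C$ if its predecessor on $C$ lies on a sender, and its successor on $C$ lies on a receiver.

**5.3. Corollary.** *Suppose that sides are chosen so that every crossing arc on a cycle joins long paths of opposite sides. Suppose also that no cycle has both a bridge and an arc from a receiver to a sender. Then there is an orthogonal colouring.*

*Proof.* The only unfavourable arcs are those from a receiver to a sender. Let $C$ be a cycle without chords that has such an arc. It has as many passages from a sender to a receiver as from a receiver to a sender. Since $C$ has no bridge, each passage of the first kind is a single arc or runs through at least two short vertices, so it contains a favourable arc. Each passage of the second kind contains at most one unfavourable arc, and all other passages contain none. ∎

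**5.4. Corollary.** *Suppose that there are just two long paths $Y$ and $Z$, and that no orthogonal colouring exists. Then some cycle contains both an arc from $Z$ to $Y$, and a path $yvz$ with $y$ on $Y$, $v$ short and $z$ on $Z$. The same holds with $Y$ and $Z$ interchanged.*

*Proof.* Apply corollary 5.3, first with $Y$ as the sender and $Z$ as the receiver, and then with the opposite choice. ∎

Finally, one may put all long paths on the same side.

**5.5. Corollary.** *Suppose that no cycle touches a long path at the tail of one of its crossing arcs, or that no cycle touches a long path at the head of one of its crossing arcs. Then there is an orthogonal colouring.*

*Proof.* Make all long paths receivers in the first case, and senders in the second. No cycle then has an unfavourable arc. ∎

**Remark.** The choice of sides matters. In the example of §1, the only cycle is $y_2vz_2$. If $Y$ is the sender and $Z$ the receiver, then this cycle has the unfavourable arc $z_2y_2$ and no favourable one. With the opposite choice that arc is favourable, and theorem 4.3 applies. The simplest configuration that no choice of sides can handle is a cycle of length $3$ that touches three different long paths. For two long paths, the case that remains open is the one described in corollary 5.4.

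## References.

[AHH] R. Aharoni, I. Ben-Arroyo Hartman and A. J. Hoffman, Path partitions and packs of acyclic digraphs, *Pacific J. Math.* 118 (1985), 249–259.

[Be] C. Berge, $k$-optimal partitions of a directed graph, *European J. Combin.* 3 (1982), 97–101.

[BH1] E. Berger and I. Ben-Arroyo Hartman, Proof of Berge's strong path partition conjecture for $k=2$, *European J. Combin.* 29 (2008), 179–192.

[BH2] E. Berger and I. Ben-Arroyo Hartman, A unified approach to known and unknown cases of Berge's conjecture, *J. Graph Theory* 71 (2012), 317–330.

[Ca] K. Cameron, On $k$-optimum dipath partitions and partial $k$-colourings of acyclic digraphs, *European J. Combin.* 7 (1986), 115–118.

[Fr] A. Frank, On chain and antichain families of a partially ordered set, *J. Combin. Theory Ser. B* 29 (1980), 176–184.

[Gr] C. Greene, Some partitions associated with a partially ordered set, *J. Combin. Theory Ser. A* 20 (1976), 69–79.

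[GK] C. Greene and D. J. Kleitman, The structure of Sperner $k$-families, *J. Combin. Theory Ser. A* 20 (1976), 41–68.

[Ha] I. Ben-Arroyo Hartman, Berge's conjecture on directed path partitions—a survey, *Discrete Math.* 306 (2006), 2498–2514.

[He] D. Herskovics, Proof of Berge's path partition conjecture for $k\ge\lambda-3$, *Discrete Appl. Math.* 209 (2016), 137–143.

[HS] P. Hartman and G. Stampacchia, On some non-linear elliptic differential-functional equations, *Acta Math.* 115 (1966), 271–310.

[IMT] T. Iimura, K. Murota and A. Tamura, Discrete fixed point theorem reconsidered, *J. Math. Econom.* 41 (2005), 1030–1036.

[LSY] H. Lei, Y. Shi and Z. Yang, Proof of Linial's conjectures on path partitions and colourings of digraphs, arXiv:2612.28170.

[SLNL] M. Sambinelli, C. N. Lintzmayer, C. Nunes da Silva and O. Lee, Berge's conjecture and Aharoni–Hartman–Hoffman's conjecture for locally in-semicomplete digraphs, arXiv:1708.06691.

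[Sr] S. Sridharan, On the strong path partition conjecture of Berge, *Discrete Math.* 117 (1993), 265–270.
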